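\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
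\newcommand{\err}{\operatorname{err}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ran}{\operatorname{Ran}}

\title[Stable phase retrieval in higher dimensions]{Stable phase retrieval for
Schr\"odinger evolutions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimensions $d\ge2$, the modulus of a free Schr\"odinger wave does not
determine the wave. We show that a generic decaying potential removes this
ambiguity. If $p>d$, then for a Baire generic time-independent
$V\in L^p(\R^d)$ every $L^2$ solution of
\[
 i\partial_tu+\Delta u=Vu
\]
is determined by $|u|$ up to a constant phase. For generic $V\ge0$, the
recovery is Lipschitz stable on all of $L^2(\R^d)$ with constant
$2/\sqrt{4-\pi}$, any prescribed unbounded set of observation times suffices,
and mixed states are determined as well. The exponent $d$ is the threshold for
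stability: no bounded potential in $L^p$ with $p<d$ admits a uniform stability
estimate. The positive results follow from a limit theorem, which says that
along one sequence of times all solutions of nonnegative energy have the joint
intensity statistics of a complex Gaussian field. To prove it we build
potentials of arbitrarily small norm which capture an outgoing wave in
waveguides, sort it by energy, and make all of its parts interfere.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R^d\to\R$ be a potential and put $H_V=-\Delta+V$. The wave function of
a particle with initial state $f\in L^2(\R^d)$ is the solution
$u(t)=e^{-itH_V}f$ of
\begin{equation}\label{eq:schr}
 i\partial_tu+\Delta u=Vu .
\end{equation}
Position measurements give access to $|u(t,x)|^2$, but not to the phase of $u$.
We study whether they determine $f$ up to a factor in the unit circle $\T$, and
whether they do so stably.

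This is a dynamical form of Pauli's question about the pair $|f|,|\widehat f|$.
For $V=0$ and $d=1$, Jaming~\cite{J14} proved uniqueness from observations at
all times, while Fang and Hou~\cite{FH} showed that finitely many times never
suffice. Jaming~\cite{J25} asked for which potentials uniqueness holds. Pineau,
Ramos and Taylor~\cite{PRT} gave an answer on the line: any time interval
suffices, for a class of potentials containing $L^2+L^\infty$. They also found
that the free equation behaves differently when $d\ge2$. The orthogonal states
\begin{equation}\label{eq:vortex}
 (x_2+ix_1)e^{-|x|^2/2},\qquad (x_2-ix_1)e^{-|x|^2/2}
\end{equation}
have free evolutions of equal modulus. Their uniqueness proof recovers the
current from its divergence, a step which is specific to one dimension. On
finite connected graphs, Jaming and Mayeli~\cite{JM} proved uniqueness for
almost every potential by separating the differences of eigenvalues. That method
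does not reach the continuous spectrum. To our knowledge, no decaying potential
on $\R^d$, $d\ge2$, was known to give uniqueness for all $L^2$ data.

Stability is a further issue. In infinite dimensions, phase retrieval from a
discrete or continuous frame is never uniformly stable~\cite{AG,CCD}. Liehr,
Omer, Pineau and Taylor~\cite{LOPT}, in their solution of Wright's conjecture,
showed that finitely many suitable unitary operators on $L^2$ do allow Lipschitz
recovery. Those operators are obtained on an abstract measure space, and not
from a physical evolution.

We prove that \eqref{eq:schr} itself gives uniqueness and stability in every
dimension $d\ge2$, for most decaying potentials. Fix $d<p<\infty$. Let $\VV$ be
either of the real Banach spaces $L^p(\R^d)$ and $L^p(\R^d)\cap C_0(\R^d)$, and
let $\VV_+$ be its closed cone of nonnegative functions. A property is
\emph{generic} if it holds on a dense $G_\delta$ set. For $V\in\VV$, the
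operator $H_V$ is self-adjoint on $H^2(\R^d)$, with essential spectrum
$[0,\infty)$. We write $P_V=\1_{[0,\infty)}(H_V)$, so that $P_V=I$ when $V\ge0$.
The position density of a self-adjoint trace class operator
$\gamma=\sum_i\lambda_i|f_i\rangle\langle f_i|$ is
$\rho_\gamma(t)=\sum_i\lambda_i|e^{-itH_V}f_i|^2$.

\begin{mainresult}\label{thm:stable}
Let $d\ge2$, $d<p<\infty$, and let $\mathcal T\subset(0,\infty)$ be unbounded.
For generic $V\in\VV_+$ there is a sequence $t_m\to\infty$ in $\mathcal T$ such
that all $f,g\in L^2(\R^d)$ satisfy
\begin{equation}\label{eq:pure}
 \min_{\zeta\in\T}\|f-\zeta g\|_2\le\frac{2}{\sqrt{4-\pi}}\,
 \lim_{m\to\infty}\bigl\||e^{-it_mH_V}f|-|e^{-it_mH_V}g|\bigr\|_2,
\end{equation}
and all self-adjoint trace class operators $\gamma$ satisfy
\begin{equation}\label{eq:mixed}
 \|\gamma\|_{\mathrm{HS}}\le2\lim_{m\to\infty}\|\rho_\gamma(t_m)\|_1 .
\end{equation}
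For generic $V\in\VV$, the same holds for $f,g\in\Ran P_V$ and
$\gamma=P_V\gamma P_V$.
\end{mainresult}

Applied to a difference of density matrices, \eqref{eq:mixed} shows that
position measurements determine every mixed state. The constant in
\eqref{eq:pure} cannot be lowered for any potential or any sequence of times;
see Section~\ref{sec:comments}. It is the universal lower bound for the
condition number of complex phase retrieval found by Xia, Xu and Xu~\cite{XXX}.
For potentials of either sign, uniqueness extends to the bound states. This
answers Jaming's question for generic potentials in all dimensions $d\ge2$.

\begin{maincorollary}\label{cor:unique}
Let $d\ge2$ and $d<p<\infty$. For generic $V\in\VV$, any two solutions
$u,v\in C(\R;L^2(\R^d))$ of \eqref{eq:schr} with $|u|=|v|$ almost everywhere on
$\R\times\R^d$ satisfy $v=\zeta u$ for some $\zeta\in\T$.
\end{maincorollary}

Both statements come from a description of the waves at the times $t_m$. Call a
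continuous function $\Phi$ on $\C^K$ a \emph{statistic} if
$\Phi(\lambda z)=|\lambda|^2\Phi(z)$ for all $\lambda\in\C$. For a positive
semidefinite matrix $\Sigma$ and for $f\in L^2(\R^d;\C^K)$, put
\[
 \GG_\Phi(\Sigma)=\E\,\Phi(\Sigma^{1/2}Z),\qquad \Gr f=\int_{\R^d}ff^*\,dx,
\]
where $Z$ is a standard complex Gaussian vector, normalized by $\E ZZ^*=I$.
Operators act on $f$ componentwise.

\begin{mainresult}\label{thm:gauss}
Let $d,p,\mathcal T$ be as in Theorem~\ref{thm:stable}. For generic $V\in\VV$,
and also for generic $V\in\VV_+$, there is a sequence $t_m\to\infty$ in
$\mathcal T$ with the following property. For every $K$, every
$f\in(\Ran P_V)^K$ and every statistic $\Phi$ on $\C^K$,
\[
 \int_{\R^d}\Phi(e^{-it_mH_V}f)\,dx\longrightarrow\GG_\Phi(\Gr f),
 \qquad e^{-it_mH_V}f\longrightarrow0\ \text{ in }L^2_{\mathrm{loc}} .
\]
\end{mainresult}

Here is an outline of the proof. By Baire's theorem it is enough to produce
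nearly Gaussian statistics, for finitely many states and at one time, by adding
a small potential to a compactly supported one. Far from the origin the
solutions are outgoing spherical waves. We split them, with almost no loss, among
many single-mode waveguides. The potential doing so is explicit: we let the
intensity on the sphere of radius $r$ follow a heat flow backwards, from the
uniform density towards a sum of point masses. Starting at radius $R$, this costs
about $R^{d/p-1}$ in $L^p$, which explains the condition $p>d$. Much farther out,
the guides can be bent at negligible cost.

We use this device twice. The first time, each guide ends in a prism, after
which the direction of the wave nearly determines its speed. The second time,
each guide therefore carries a narrow range of speeds. We choose the lengths of
the guides so that all parts of the wave leave them at about the same time, side
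by side. The beams then diffract and overlap. Their relative phases
equidistribute, and the central limit theorem gives the Gaussian law.

The category argument is in the spirit of Simon's Wonderland
theorem~\cite{S95}. The guided waves are Gaussian beams~\cite{Ralston}.
Prescribing a density and solving for the potential is a familiar idea in
quantum control~\cite{MN}, as is the view of heat flow as transport by a gradient
field~\cite{JKO}. The last step is the random phasor model of
speckle~\cite{Goodman}. The closest construction we know is that of Becker and
Yang~\cite{BY}, who use lens potentials to disprove Simon's $L^2$ conjecture on
absolutely continuous spectrum. We do not use their results.

Finally, the exponent $d$ in Theorem~\ref{thm:stable} cannot be decreased.

\begin{mainresult}\label{thm:failure}
Let $d\ge2$, $1\le p<d$, and let $V\in L^p(\R^d)\cap L^\infty(\R^d)$ be real.
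For every $\eps>0$ there are orthonormal $f,g\in L^2(\R^d)$ with
\[
 \sup_{t\in\R}\bigl\||e^{-itH_V}f|-|e^{-itH_V}g|\bigr\|_2<\eps .
\]
\end{mainresult}

Section~\ref{sec:gauss} contains the construction and the proof of
Theorem~\ref{thm:gauss}. Theorem~\ref{thm:stable} and
Corollary~\ref{cor:unique} are derived in Section~\ref{sec:recovery}, and
Theorem~\ref{thm:failure} is proved in Section~\ref{sec:failure}.
Section~\ref{sec:comments} discusses the hypotheses and what is left open.

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

Put $n=d-1$, let $\Sph$ be the unit sphere of $\R^d$, and write
$\|W\|_*=\|W\|_p+\|W\|_\infty$. All potentials are real, and the Fourier
transform is the unitary one with kernel $e^{-ix\cdot\xi}$. Statistics may take
values in a Euclidean space, so that finitely many can be treated at once. The
theorem will follow from the next proposition.

\begin{proposition}\label{prop:main}
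Let $V_0\in C_c^\infty(\R^d)$, and suppose that $0$ is not an eigenvalue of
$H_{V_0}$. Let $f\in(\Ran P_{V_0})^K$, let $\Phi$ be a statistic, and let
$\eps>0$. For every sufficiently large $T$ there is $0\le W\in C_c^\infty(\R^d)$
with $\|W\|_*<\eps$ such that $u=e^{-iTH_{V_0+W}}f$ satisfies
\[
 \Bigl|\int\Phi(u)\,dx-\GG_\Phi(\Gr f)\Bigr|<\eps,\qquad
 \|u\|_{L^2(|x|\le1/\eps)}<\eps .
\]
\end{proposition}

We use three standard facts. First, by homogeneity and continuity, for each
$\alpha>0$ there is $C_\alpha$ such that
\begin{equation}\label{eq:cont}
 |\Phi(z)-\Phi(z')|\le\alpha|z|^2+C_\alpha|z-z'|^2,\qquad
 |\GG_\Phi(\Sigma)-\GG_\Phi(\Sigma')|\le\alpha|\Sigma|+C_\alpha|\Sigma-\Sigma'|.
\end{equation}
Thus $\int\Phi(\cdot)$ and $\int\GG_\Phi(\cdot)$ are uniformly continuous on
bounded subsets of $L^2$ and $L^1$ respectively, with moduli of continuity
independent of the measure space. Second, Duhamel's formula gives
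\begin{equation}\label{eq:duhamel}
 \|U(t')-e^{-i(t'-t)H_V}U(t)\|_2\le\|(i\partial_t-H_V)U\|_{L^1([t,t'];L^2)}.
\end{equation}
We call $(i\partial_t-H_V)U$ the \emph{residual} of $U$. Third, let
\[
 M_tF(x)=(2t)^{-d/2}e^{i|x|^2/4t}F(x/2t).
\]
This operator is unitary, and $e^{it\Delta}g-i^{-d/2}M_t\widehat g\to0$ in $L^2$
as $t\to\infty$. For $V_0\in C_c^\infty$, the operator $H_{V_0}$ has no positive
eigenvalues and no singular continuous spectrum, and its wave operators exist and
are complete \cite[Theorems XIII.33 and XIII.58]{RS}. We fix $f$ as in the
proposition and define
\[
 \err(V,F)=\limsup_{t\to\infty}\|e^{-itH_V}f-M_tF\|_2 .
\]
Then $\err(V_0,F)=0$ for some $F\in L^2(\R^d;\C^K)$.

In the four lemmas below, $V_0\in C_c^\infty$ is arbitrary, numbers
$0<k_-<k_+$ are fixed, and $\DD=C_c^\infty(\{k_-<|\xi|<k_+\};\C^K)$. We set
\[
 \Sigma_F(k)=k^n\int_\Sph F(k\omega)F(k\omega)^*\,d\omega .
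\]
The map $F\mapsto\Sigma_F$ is Lipschitz from bounded subsets of $L^2$ to
$L^1(0,\infty)$, and $\int\Sigma_F\,dk=\Gr F$. Since $2p-n>d+1\ge3$, we may fix
$\beta$ with
\begin{equation}\label{eq:beta}
 \tfrac14<\beta<\tfrac13,\qquad \beta(2p-n)>1 .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$.
Near a curve we use an arc length coordinate $s$ and normal coordinates
$y\in\R^n$. The \emph{guide} of width $w=w(s)$ along the curve, and its mode, are
\[
 \frac{|y|^2}{w^4}\Bigl(1-\chi\Bigl(\frac{|y|}{w\log s}\Bigr)\Bigr)
 \qquad\text{and}\qquad G_w(y)=(\pi w^2)^{-n/4}e^{-|y|^2/2w^2}.
\]

\subsection{Capturing an outgoing wave}

\begin{lemma}\label{lem:capture}
Let $F\in\DD$ and $\eps>0$. For every large $R$ there are distinct points
$\omega_1,\dots,\omega_N\in\Sph$, weights $\mu_j>0$, a width $w(s)=C_Rs^\beta$, a
real function $\Theta$ with $\Theta'=nw^{-2}$ for large $s$, and a smooth
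potential $W\ge0$ with $\|W\|_*<\eps$, with the following properties.
\begin{enumerate}
\item[(a)] The functions $c_j(k)=\mu_j^{1/2}k^{n/2}F(k\omega_j)$ satisfy
$\max_j|c_j|\to0$ and $\sum_jc_jc_j^*\to\Sigma_F$ uniformly as $R\to\infty$.
\item[(b)] Outside some ball, $W$ is the sum of the guides of width $w$ along the
rays $(0,\infty)\omega_j$.
\item[(c)] In the coordinates $x=s\omega_j+y$, $y\perp\omega_j$, let
\[
 U_j^0(t,x)=(2t)^{-1/2}e^{is^2/4t}c_j(k)\,e^{-i\Theta(s)/2k}G_{w(s)}(y),
 \qquad k=s/2t .
\]
If $t$ is large, $W'=W$ on $\{|x|\le2k_+t\}$ and $\|W'\|_\infty\le\|W\|_\infty$,
then
\[
 \Bigl\|e^{-itH_{V_0+W'}}f-\sum_jU_j^0(t)\Bigr\|_2<\err(V_0,F)+\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=r\omega$. In Steps 1--3, constants are independent of $R$, of $r\ge R$
and of $k\in[k_-,k_+]$.

\medskip\noindent\emph{Step 1: the intensity profile.}
Fix $0<\delta<\min\{1/8,(p-d)/(3n+2p)\}$ and put
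\[
 w(r)=R^{1/2-\delta}(r/R)^\beta,\qquad \sigma=w/r,\qquad h=R^{-1/2-4\delta}.
\]
Let $\{\omega_j\}$ be a maximal $h$-separated subset of $\Sph$, and let $\mu_j$
be the areas of its Voronoi cells. Then $N\lesssim h^{-n}$, and (a) is the
convergence of Riemann sums. Define
\[
 a_j=|\omega-\omega_j|^2,\qquad g_j=(\pi\sigma^2)^{-n/2}e^{-a_j/\sigma^2},
 \qquad \varrho(r,\omega)=\sum_j\mu_jg_j .
\]
From $|\nabla_\omega a_j|^2=4a_j-a_j^2$ and $\Delta_\omega a_j=2n-na_j$ we obtain
the approximate heat equation
\begin{equation}\label{eq:heat}
 \partial_\sigma g_j-\frac\sigma2\Delta_\omega g_j
 =\frac\sigma2\Bigl(\frac{a_j^2}{\sigma^4}-\frac{na_j}{\sigma^2}\Bigr)g_j .
\end{equation}

Let $D$ denote any product of the vector fields $r\partial_r$ and
$\sigma(x_i\partial_l-x_l\partial_i)$. Then
$|Dg_j|\lesssim(1+a_j/\sigma^2)^Cg_j$. Write $X=\OO(b)$ if
$\|X\|_{L^q(\varrho\,d\omega)}\le C_qb$ for every $q<\infty$. By H\"older's
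inequality, such bounds can be multiplied. Jensen's inequality for the weights
$\mu_jg_j/\varrho$ gives
\[
 \int_\Sph|D\varrho/\varrho|^q\varrho\,d\omega
 \lesssim\sum_j\mu_j\int_\Sph(1+a_j/\sigma^2)^{Cq}g_j\,d\omega\lesssim1 .
\]
Since also $\varrho\lesssim r^n$, we conclude that, for nonempty products $D$,
\begin{equation}\label{eq:logs}
 \log\varrho=\OO(\log r),\qquad D\log\varrho=\OO(1).
\end{equation}
For $r\le2R$, the function $\varrho$ is a Riemann sum, with error $O(h/\sigma)$,
for an integral equal to $1+O(\sigma^2)$. Both error bounds persist after
applying $D$. Hence, pointwise and for all $D$,
\begin{equation}\label{eq:flat}
 D(\varrho-1)=O(R^{-3\delta})\qquad(R\le r\le2R).
\end{equation}

\medskip\noindent\emph{Step 2: the potential.}
Set
\[
 W^\circ=\frac{\Delta_\omega\varrho^{1/2}}{r^2\varrho^{1/2}}+\frac n{w^2},
 \qquad W^1=\chi(r/R)\,\chi(r^{10}\varrho)\,W^\circ .
\]
These functions are nonnegative, because
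\[
 \frac{\Delta_\omega\varrho^{1/2}}{\varrho^{1/2}}\ge\frac12\Delta_\omega\log\varrho
 \ge\frac1{2\varrho}\sum_j\mu_jg_j\,\Delta_\omega\log g_j\ge-\frac n{\sigma^2}.
\]
The middle inequality is Cauchy--Schwarz. In the other direction,
\[
 W^\circ\le\frac{\Delta_\omega\varrho}{2r^2\varrho}+\frac n{w^2}
 \lesssim\frac1{w^2\varrho}\sum_j\mu_jg_j\,(1+a_j/\sigma^2).
\]
For a large constant $C$, the terms with $a_j>C\sigma^2\log r$ contribute less
than $r^{-11}$ to the last sum. On $\supp W^1$ we have $\varrho\ge r^{-10}$, and
therefore $W^1\lesssim w^{-2}\log r$ and $\min_ja_j\le C\sigma^2\log r$ there.
By \eqref{eq:beta},
\[
 \|W^1\|_p^p\lesssim N\int_R^\infty w^{n-2p}(\log r)^{p+n/2}\,dr
 \lesssim R^{\,d-p+\delta(3n+2p)}(\log R)^{p+n/2}.
\]
Thus $\|W^1\|_*\to0$ as $R\to\infty$.

\medskip\noindent\emph{Step 3: an approximate solution.}
Let
\[
 S=-\tfrac12r^2\sigma\sigma'\log\varrho=\frac{1-\beta}2\,\frac{w^2}r\log\varrho,
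 \qquad B=\varrho^{1/2}e^{ikS}.
\]
Direct differentiation gives
\begin{align*}
 &B^{-1}\bigl(2ik\partial_r+r^{-2}\Delta_\omega-W^\circ+nw^{-2}\bigr)B\\
 &\qquad=\frac{ik\sigma'}\varrho\Bigl(\partial_\sigma\varrho
 -\frac\sigma2\Delta_\omega\varrho\Bigr)
 -k^2\bigl(2\partial_rS+r^{-2}|\nabla_\omega S|^2\bigr)=\OO(\sigma^2\log r),
\end{align*}
by \eqref{eq:heat} and \eqref{eq:logs}. The point is that one potential serves
for all $k$. Now put
\[
 \Theta(r)=n\int_0^r\chi(r'/R)\,w(r')^{-2}\,dr',\qquad
 \BB=e^{-i\Theta/2k}\bigl(1+\chi(r/R)(B-1)\bigr),
\]
so that $\BB=1$ for $r\le R$. Since $W^\circ=\OO(1)$, the Cauchy--Schwarz
inequality bounds the $L^2(\Sph)$ norm of $(1-\chi(r^{10}\varrho))W^\circ B$ by
$O(r^{-5/2})$. For $R\le r\le2R$, \eqref{eq:flat} gives $D(B-1)=O(R^{-3\delta})$
and $W^1-\Theta'=O(w^{-2}R^{-3\delta})$. Altogether,
\begin{equation}\label{eq:parax}
 \|(2ik\partial_r+r^{-2}\Delta_\omega-W^1)\BB\|_{L^2(\Sph)}
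 \lesssim\sigma^2\log r+R^{-1-\delta}\1_{r\le2R}.
\end{equation}

Define $U(t,x)=M_tF(x)\,\BB(r,\omega,k)$ with $k=r/2t$. The radial derivative at
fixed $t$ is $\sD=\partial_r+(k/r)\partial_k$. With $\tilde F(t,x)=F(x/2t)$, we
have $(i\partial_t-H_{W^1})U=(2t)^{-d/2}e^{ir^2/4t}\mathcal E$, where
\[
 \mathcal E=\tilde F\,(2ik\partial_r+r^{-2}\Delta_\omega-W^1)\BB
 +\tilde F\,(\sD^2+nr^{-1}\sD)\BB+2\nabla_x\tilde F\cdot\nabla_x\BB
 +\BB\,\Delta_x\tilde F .
\]
We have $\Theta\lesssim rw^{-2}$ and $w^2\le r^{1-2\delta}$. Together with
\eqref{eq:logs} and \eqref{eq:flat}, this gives $\sD^l\BB=O(w^{-2l})$ for
$l\le2$ and $\nabla_x\BB=O(w^{-1})$ in $L^2(\Sph)$. Since $t\sim r$ on
$\supp\tilde F$, it follows from \eqref{eq:parax} that, for $r\ge R$,
\[
 \|\mathcal E\|_{L^2(\Sph)}\lesssim
 \sigma^2\log r+R^{-1-\delta}\1_{r\le2R}+w^{-4}+(rw)^{-1}
 \lesssim R^{-\delta}r^{-1}(R/r)^{4\beta-1}.
\]
For $r<R$ we simply have $\mathcal E=O(t^{-2})$. Consequently
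\begin{equation}\label{eq:res1}
 \int_{t_0}^\infty\|(i\partial_t-H_{W^1})U\|_2\,dt\lesssim t_0^{-1}+R^{-\delta}.
\end{equation}

\medskip\noindent\emph{Step 4: separation of the guides.}
Now fix $R$ and let $r\to\infty$. Outside the tubes $|y|\le w(s)\log s$ around
the rays, $\BB$ decays faster than any power of $r$. In the $j$th tube, the
functions $g_i/g_j$ with $i\ne j$ do so too, together with their derivatives.
There $|y|^2=r^2(a_j-a_j^2/4)$ and $a_j\lesssim\sigma^2\log^2r$, so
\[
 W^\circ=\frac{|y|^2}{w(r)^4}+\frac{na_j}{2w(r)^2}+O(r^{-2})
 =\frac{|y|^2}{w(s)^4}+O(r^{-2}\log^4r).
\]
Let $W^2$ be the sum of the $N$ guides. We have shown that
$(W^1-W^2)\BB=O(r^{-2}\log^4r)$ in $L^2(\Sph)$. By \eqref{eq:beta}, the norm
$\|\1_{r>R'}W^2\|_*$ tends to zero as $R'\to\infty$. We may therefore choose
$R'=R'(R)$ so large that
\[
 W=(1-\chi(r/R'))W^1+\chi(r/R')W^2
\]
satisfies $\|W\|_*\le\|W^1\|_*+1/R$, and \eqref{eq:res1} holds with $W$ in place
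of $W^1$. This potential satisfies (b).

In the $j$th tube, for $r\sim t\to\infty$, each of the quantities
\[
 S,\quad \frac{r^2-s^2}{4t},\quad \frac{t\Theta(r)}r-\frac{t\Theta(s)}s,\quad
 \frac{a_j}{\sigma^2}-\frac{|y|^2}{w(s)^2},\quad
 F\Bigl(\frac x{2t}\Bigr)-F\Bigl(\frac{s\omega_j}{2t}\Bigr)
\]
tends to zero uniformly. Also
$(2t)^{-d/2}\sigma^{-n/2}=(2t)^{-1/2}k^{n/2}w^{-n/2}$. Hence
\begin{equation}\label{eq:split}
 \Bigl\|U(t)-\sum_jU_j^0(t)\Bigr\|_2\longrightarrow0\qquad(t\to\infty).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Choose $t_0$ so large that $V_0M_tF=0$ for $t\ge t_0$, that
$\|e^{-it_0H_{V_0}}f-M_{t_0}F\|_2<\err(V_0,F)+\eps/4$, and that the left side of
\eqref{eq:res1}, for $W$, is less than $\eps/4$ for all large $R$. For large $R$
we also have $U(t_0)=M_{t_0}F$ and $t_0\|W\|_\infty<\eps/4$. Adding $W'$ thus
changes the solution at time $t_0$ by less than $\eps\|f\|_2/4$, and by less than
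$\eps/4$ after increasing $R$. Between the times $t_0$ and $t$, the function $U$
is supported where $W'=W$. Now (c) follows from \eqref{eq:duhamel} and
\eqref{eq:split}.
\end{proof}

\subsection{Bending and opening the guides}

Fix the objects given by Lemma~\ref{lem:capture} for one value of $R$. A
\emph{network} is a family, indexed by a large real parameter $L$, of smooth
unit speed curves $\Gamma_j:[0,L_j]\to\R^d$, $1\le j\le N$, which satisfy the
following conditions uniformly in $L$.
\begin{enumerate}
\item[(N1)] We have $3L\le L_j\lesssim L$ and $|\Gamma_j^{(l)}|\le C_lL^{1-l}$.
Moreover $\Gamma_j(s)=s\omega_j$ for $s\le2L$, $|\Gamma_j(s)|\ge2L$ for
$s\ge2L$, and $\Gamma_j$ is straight for $s\ge L_j-L$.
\item[(N2)] We have $|\Gamma_j(s)-\Gamma_j(s')|\gtrsim|s-s'|$, and in
$\{|x|\ge L\}$ different curves are at distance $\gtrsim L^{1/2}$.
\end{enumerate}
The coordinates $(s,y)$ near $\Gamma_j$ are taken with respect to a parallel
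orthonormal frame of the normal bundle. They are Cartesian along the last
straight piece, and we extend them to the half-space $\Pi_j=\{s>L_j\}$ beyond the
end of the curve.

Choose constants $\lambda_j>0$ and put $b_j=\lambda_jL^\beta$. Let
$w_j(s)=L^\beta\tilde w_j(s/L)$, where $\tilde w_j$ is a fixed smooth positive
function such that $w_j=w$ for $s\le2L$ and $w_j=b_j$ for $s\ge5L/2$. Choose also
$0\le Q\in C_c^\infty((0,1)\times\R^n)$. Let $W_L=W$ on $\{|x|\le L\}$. On
$\{|x|\ge L\}$, let $W_L$ be the sum of the guides of width $w_j$ along
$\Gamma_j$, multiplied by $\chi(L_j-s)$, and of the \emph{exit potentials}
$b_j^{-2}Q((s-L_j)/b_j^2,y/b_j)$. We assume:
\begin{enumerate}
\item[(N3)] On $\Pi_j$, the potential $V_0+W_L$ equals the $j$th exit potential.
\end{enumerate}
Finally, let $\phi(z,y,k)$ solve
\begin{equation}\label{eq:exit}
 2ik\partial_z\phi+\Delta_y\phi=Q\phi,\qquad \phi(0,\cdot,k)=G_1 .
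\end{equation}
It is a Schwartz function of $y$, depending smoothly on $z$ and $k>0$. Define
$\phi_k$ by $\phi=e^{iz\Delta_y/2k}\phi_k$ for $z\ge1$.

\begin{lemma}\label{lem:network}
For large $L$ we have $0\le W_L\in C_c^\infty$ and $\|W_L\|_*<\eps$. There are
real functions $\vartheta_j(k)$ with $|\vartheta_j'|\lesssim L^{1-2\beta}$ for
which the following holds. If $t\ge L/(4k_+)$ and
$2t\supp c_j\subset[L_j+b_j^2,\infty)$ for all $j$, then
\[
 \Bigl\|e^{-itH_{V_0+W_L}}f-\sum_jU_j(t)\Bigr\|_2<\err(V_0,F)+2\eps .
\]
Here $U_j(t)$ is supported in $\Pi_j$ and is given, with $k=s/2t$, by
\begin{equation}\label{eq:beam}
 U_j=(2t)^{-1/2}e^{is^2/4t}c_j(k)\,e^{-i\vartheta_j(k)}\,
 e^{i(s-L_j)\Delta_y/2k}\bigl[b_j^{-n/2}\phi_k(\cdot/b_j)\bigr](y).
\end{equation}
\end{lemma}

\begin{proof}
By (N1) and (N2), the tubes of radius $O(L^\beta\log L)$ around the curves are
embedded and disjoint where $s\gtrsim L$. Hence $W_L$ is smooth. On
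$\{|x|\ge L\}$ it tends to zero uniformly, and the $p$th power of its $L^p$ norm
there is $O(L^{1-\beta(2p-n)}\log^CL)=o(1)$. In particular $\|W_L\|_*<\eps$ and
$\|W_L\|_\infty\le\|W\|_\infty$ for large $L$. So Lemma~\ref{lem:capture}(c)
applies at the time $t_1=L/(4k_+)$.

Since $N$ is fixed, it suffices to construct for each $j$ a function $U_j$ with
$U_j(t_1)=U_j^0(t_1)+o(1)$ in $L^2$, whose residual is $o(1)$ in
$L^1([t_1,\infty);L^2)$, and which is given by \eqref{eq:beam} for
$s\ge L_j+b_j^2$. We write $w,b,c$ for $w_j,b_j,c_j$, so that
$w\sim b\sim L^\beta$, and take
\[
 U_j=(2t)^{-1/2}e^{is^2/4t}c(k)\,\psi(s,y,k),\qquad k=s/2t .
\]
With $\sD=\partial_s+(k/s)\partial_k$,
\begin{equation}\label{eq:chirp}
 (i\partial_t+\partial_s^2)U_j=(2t)^{-1/2}e^{is^2/4t}(2ik\partial_s+\sD^2)(c\psi).
\end{equation}
Below, errors are measured in $L^2_y$, after removing the factor
$(2t)^{-1/2}e^{is^2/4t}$. An error $O(e)$ on an interval of length $\ell$ in the
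range $s\sim L$ contributes $O(e\sqrt{L\ell})$ to the $L^1_tL^2_x$ norm.

\medskip\noindent\emph{Step 1: inside the guide.}
Let $\kappa(s)\in\R^n$ be the curvature vector in the normal frame, so that
$|\kappa^{(l)}|\lesssim L^{-1-l}$. The metric is $J^2ds^2+dy^2$ with
$J=1-\kappa\cdot y$, and
\[
 \Delta=J^{-2}\partial_s^2+J^{-3}(\kappa'\cdot y)\partial_s+\Delta_y
 -J^{-1}\kappa\cdot\nabla_y .
\]
Put $q=-k^2w^4\kappa$, which is $O(w^4/L)=o(w)$, and
\[
 \psi=G_w(y-q)\exp\Bigl(\frac{ikw'}{2w}|y-q|^2-i\vartheta\Bigr),\qquad
 2k\,\partial_s\vartheta=nw^{-2}-k^4w^4|\kappa|^2,
\]
with $\vartheta=\Theta/2k$ for $s\le2L$. As $w^3\ll L$, all $k$-derivatives of
$\vartheta$ are $O(Lw^{-2})$, and $\sD^l(c\psi)=O(w^{-2l})$ for $l\le2$. These
bounds also hold with polynomial weights in $y/w$. It follows that
$\partial_s^2U_j=-k^2U_j+O(w^{-2})$, and so
\[
 \Delta U_j=(\partial_s^2+\Delta_y-2k^2\kappa\cdot y)U_j
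 +O(L^{-1}w^{-1}+L^{-2}w^2).
\]
We have $w^{-4}|y|^2+2k^2\kappa\cdot y=w^{-4}|y-q|^2-k^4w^4|\kappa|^2$ and
$\Delta G_w=(w^{-4}|y|^2-nw^{-2})G_w$. These identities give
\[
 \Bigl(2ik\partial_s+\Delta_y-2k^2\kappa\cdot y-\frac{|y|^2}{w^4}\Bigr)\psi
 =-k^2\frac{w''}w|y-q|^2\psi-2ik\,\partial_sq\cdot\nabla_y\psi=O(L^{-2}w^3).
\]
We multiply $\psi$ by $1-\chi(2|y|/(w\log s))$. This confines it to the region
where the guide is exactly quadratic, and causes errors smaller than any power of
$L$. By \eqref{eq:chirp} and \eqref{eq:beta}, the total error for $s\le L_j-2$ is
\[
 O(w^{-4}+L^{-1}w^{-1}+L^{-2}w^3)=o(1/L).
\]
At time $t_1$ we have $q=0$ on the support of $U_j$, and $ww'=o(1)$. Hence
$U_j(t_1)=U_j^0(t_1)+o(1)$.

\medskip\noindent\emph{Step 2: beyond the guide.}
Set $\vartheta_j(k)=\vartheta(L_j,k)$ and $z=s-L_j$. For $z\ge0$ take
\[
 \psi=e^{-i\vartheta_j(k)}b^{-n/2}\phi(z/b^2,y/b,k).
\]
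By (N3), \eqref{eq:exit} and \eqref{eq:chirp}, the only error is $\sD^2(c\psi)$.
For $z\le b^2$ it is $O(b^{-4})=o(1/L)$. For $z\ge b^2$ we have \eqref{eq:beam}.
Since $z/2k=t-L_j/2k$, we can write there
\begin{equation}\label{eq:Psi}
 c\psi=e^{it\Delta_y}\Psi_j(k,\cdot),\qquad
 \Psi_j=c(k)e^{-i\vartheta_j(k)}e^{-iL_j\Delta_y/2k}
 \bigl[b^{-n/2}\phi_k(\cdot/b)\bigr].
\end{equation}
The error is $(2t)^{-2}e^{it\Delta_y}\partial_k^2\Psi_j=O(t^{-2}L^2b^{-4})$. Its
contribution over all $t\ge t_1$ is $O(Lb^{-4})=o(1)$.

\medskip\noindent\emph{Step 3: the junction.}
We pass from the first formula for $\psi$ to the second with the cutoff
$\chi(z)$. For $|z|\le2$, each formula equals $e^{-i\vartheta_j}G_b+O(b^{-2})$,
and each has $\partial_s\psi$, $\sD\psi$, $\sD^2\psi$, $\Delta_y\psi$ and
$W_L\psi$ of size $O(b^{-2})$. The error on this interval is thus $O(b^{-2})$. It
contributes $O(L^{1/2}b^{-2})=o(1)$.
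\end{proof}

\subsection{Sorting by energy}

Let $\tau>0$. We call $F\in\DD$ \emph{$\tau$-sorted} if, for every
$\omega\in\Sph$, the function $k\mapsto F(k\omega)$ on $(0,\infty)$ is supported
in a single interval $(l\tau,(l+1)\tau)$ with $l\in\mathbb Z$.

\begin{lemma}\label{lem:sort}
Let $F\in\DD$ and $\tau,\eps>0$. There are $0\le W\in C_c^\infty$ with
$\|W\|_*<\eps$ and a $\tau$-sorted $F^\sharp\in\DD$ such that
\[
 \err(V_0+W,F^\sharp)<\err(V_0,F)+\eps,\qquad
 \|\Sigma_{F^\sharp}-\Sigma_F\|_{L^1}<\eps .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:capture} with $\eps/4$, and fix $R$ so that
$\|\sum_jc_jc_j^*-\Sigma_F\|_{L^1}<\eps/4$. Let $\eps'>0$ be small in terms of
$\eps$, $N$ and the $c_j$. Choose a finite union of compact intervals
$I\subset(k_-,k_+)\setminus\tau\mathbb Z$ and a number $M$ such that
$\|c_j\|_{L^2(\R\setminus I)}<\eps'$ for all $j$ and
$\|G_1\|_{L^2(|y|>M)}<\eps'$.

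Given $\alpha>0$, take $0\le Q_0\in C_c^\infty(\R^n)$ equal to
$2\alpha(M+1-y_1)$ on $\{|y|\le M\}$. Let
$Q(z,y)=\ell^{-1}\varphi(z/\ell)Q_0(y)$, where $0\le\varphi\in C_c^\infty(0,1)$
has integral one. On $0\le z\le\ell$, the function
$\exp(-\frac i{2k}Q_0\int_0^{z/\ell}\varphi)G_1$ solves \eqref{eq:exit} up to an
error bounded in $L^2_y$. Hence $\phi_k\to e^{-iQ_0/2k}G_1$ in $L^2$ as
$\ell\to0$, uniformly for $k\in[k_-,k_+]$. Since $\widehat G_1=G_1$, we can fix
$\ell$ so that
\begin{equation}\label{eq:prism}
 \|\widehat\phi_k\|_{L^2(|\eta-\alpha e_1/k|>M)}<4\eps'\qquad(k_-\le k\le k_+).
\end{equation}

Use Lemma~\ref{lem:network} with this $Q$, with $\Gamma_j(s)=s\omega_j$,
$L_j=3L$ and $b_j=b=L^\beta$. Condition (N3) holds for large $L$, because
$\omega_i\cdot\omega_j<1$ for $i\ne j$. Write $\xi=k\omega_j+\eta$ with
$\eta\perp\omega_j$. By \eqref{eq:Psi} and the asymptotics of $e^{it\Delta_y}$,
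we have $U_j(t)-M_tF_j\to0$ as $t\to\infty$, where $F_j(\xi)$ equals
$c_j(k)b^{n/2}\widehat\phi_k(b\eta)$ times a scalar function of modulus one. Thus
\[
 \err\Bigl(V_0+W_L,\sum_jF_j\Bigr)\le\err(V_0,F)+\eps/2 .
\]
By \eqref{eq:prism}, $F_j$ has norm $O(\eps')$ outside the compact set
\[
 \Omega_j=\{k\omega_j+\eta:\ k\in I,\ |b\eta-\alpha e_1/k|\le M\}.
\]
On $\Omega_j$,
\[
 \frac{b\eta_1}{\alpha k}=\frac1{k^2}+O\Bigl(\frac M\alpha\Bigr),\qquad
 |\xi|=k+O_\alpha(b^{-2}),\qquad \frac\xi{|\xi|}=\omega_j+O_\alpha(b^{-1}),
\]
and the first quotient depends only on the direction of $\xi$. Choose $\alpha$
large, and then $L$ large. The sets $\Omega_j$ are then disjoint, and each ray
from the origin meets their union only at radii in one interval
$(l\tau,(l+1)\tau)\cap(k_-,k_+)$.

Let $F^\flat=\sum_j\1_{\Omega_j}F_j$. A change of variables gives
\[
 \Sigma_{F^\flat}(k')=\sum_j\int c_j(k)c_j(k)^*\,|\widehat\phi_k(\eta)|^2\,
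 \1_{k\in I,\ |\eta-\alpha e_1/k|\le M}\,\frac{k'}k\,d\eta,
 \qquad k=\sqrt{k'^2-|\eta|^2/b^2}.
\]
By dominated convergence and \eqref{eq:prism}, for large $L$ this is within
$O(\eps')$ of $\sum_jc_jc_j^*$ in $L^1$. Take $W=W_L$, and let $F^\sharp$ be a
smooth function supported in $\bigcup_j\Omega_j$ and close to $F^\flat$ in $L^2$.
\end{proof}

\subsection{Interference}

For $0<\theta<\tau$, put
$\Sigma_F^\tau(\theta)=\sum_{l\ge0}\Sigma_F(l\tau+\theta)$.

\begin{lemma}\label{lem:mix}
Let $\tau<k_-/2$, let $F\in\DD$ be $\tau$-sorted, and let $\eps>0$. For every
large $T$ there are $0\le W\in C_c^\infty$ with $\|W\|_*<\eps$, and a function $U$
vanishing on $\{|x|\le1/\eps\}$, such that
\[
 \|e^{-iTH_{V_0+W}}f-U\|_2<\err(V_0,F)+\eps,\qquad
 \Bigl|\int\Phi(U)\,dx-\int_0^\tau\GG_\Phi(\Sigma_F^\tau)\,d\theta\Bigr|
 <\eps+e(\tau).
\]
Here $e(\tau)\to0$ as $\tau\to0$, and the function $e$ depends only on $d$,
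$\Phi$, $k_-$ and an upper bound for $\|F\|_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the central limit theorem.}
Apply Lemma~\ref{lem:capture} with $\eps/2$. Each $c_j$ is supported in one
interval $(l_j\tau,(l_j+1)\tau)$ with $l_j\tau>k_-/2$. Let $\zeta_j$ be
independent random variables, uniformly distributed on $\T$. The random vector
$X_\theta=\sum_j\zeta_jc_j(l_j\tau+\theta)$ has mean zero and satisfies
$\E X_\theta X_\theta^{\mathsf T}=0$. By Lemma~\ref{lem:capture}(a), as
$R\to\infty$ its summands tend to zero uniformly, and
\[
 \E X_\theta X_\theta^*=\sum_l\sum_j(c_jc_j^*)(l\tau+\theta)
 \longrightarrow\Sigma_F^\tau(\theta).
\]
Its fourth moments are bounded uniformly in $R$ and $\theta$. Lindeberg's theorem
therefore gives $\E\Phi(X_\theta)\to\GG_\Phi(\Sigma_F^\tau(\theta))$ boundedly.
Fix a large $R$. Then choose rationally independent numbers $\nu_j>k_-/2$, so
close to $l_j\tau$ that each $c_j(\nu_j+\cdot)$ is supported in $(0,\tau)$ and
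\begin{equation}\label{eq:clt}
 \Bigl|\int_0^\tau\E\,\Phi\Bigl(\sum_j\zeta_jc_j(\nu_j+\theta)\Bigr)d\theta
 -\int_0^\tau\GG_\Phi(\Sigma_F^\tau)\,d\theta\Bigr|<\eps/2 .
\end{equation}
We may also assume that $\sum_j\|c_j\|_2^2\le\|F\|_2^2+1$.

\medskip\noindent\emph{Step 2: the network.}
Choose the first axis so that no $\omega_j$ equals $-e_1$. Let $\Xi_\alpha$ be
the gradient flow of $\omega\mapsto\omega\cdot e_1$ on $\Sph$. For a large
constant $\alpha$, the curves $r\mapsto r\,\Xi_{\alpha\chi(r-1)}(\omega_j)$ are
disjoint for $r>0$ and equal $r\omega_j$ for $r\le2$. For $r\ge3$ they lie on
rays $\{(x_1,x_1y_j):x_1>0\}$, with distinct $y_j\in\R^n$. For $x_1\ge4$, replace
them by the graphs $(x_1,h(x_1)y_j)$, $4\le x_1\le8$. Here $h>0$ is smooth,
independent of $L$ on $[4,5]$, equal to $x_1$ near $4$, and equal to
$1-(1-L^{-1/2})\chi(x_1-5)$ on $[5,8]$.

In the slab $5<x_1<6$ the curves are parallel segments. Adding to each graph a
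small, rapidly oscillating, compactly supported function increases its length by
any prescribed amount, and keeps the curves disjoint. Hence, for a large
constant $\Lambda$, we can choose such functions, independently of $L$, so that
the lengths tend to $2\Lambda\nu_j$ as $L\to\infty$. Dilating by $L$ gives a
network. Its curves end at the points $(8L,L^{1/2}y_j)$, all in the direction
$e_1$. We set
\[
 T=\Lambda L,\qquad b_j=L^\beta/\nu_j,\qquad Q=0 .
\]
Then $L_j/2T\to\nu_j$ and $\phi_k=G_1$. Condition (N3) holds, since there is no
potential in $\{x_1>8L\}$. Lemma~\ref{lem:network} applies at time $T$. We take
$W=W_L$ and $U=\sum_jU_j(T)$, and it remains to compute $\int\Phi(U)$.

\medskip\noindent\emph{Step 3: equidistribution of the phases.}
Write $x=(8L+z,y)$, $\theta=z/2T$ and $k_j=L_j/2T+\theta$. By \eqref{eq:beam},
\[
 U=e^{iz^2/4T}\sum_je^{iL_jz/2T}A_j(z,y),
\]
where
\[
 A_j=(2T)^{-1/2}e^{iL_j^2/4T-i\vartheta_j(k_j)}c_j(k_j)\,
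 \bigl(e^{iz\Delta_y/2k_j}G_{b_j}\bigr)(y-L^{1/2}y_j).
\]
These amplitudes vary slowly: $\|\partial_zA_j\|_2=O(L^{-2\beta})$. Translate $z$
by $z'\in[0,Y]$ and average over $z'$. For fixed $Y$, \eqref{eq:cont} gives
\[
 \int\Phi(U)\,dx=\iint\frac1Y\int_0^Y
 \Phi\Bigl(\sum_je^{i\nu_jz'}e^{iL_jz/2T}A_j(z,y)\Bigr)dz'\,dz\,dy+o(1)
\]
as $L\to\infty$. By the Kronecker--Weyl theorem,
\[
 \frac1Y\int_0^Y\Phi\Bigl(\sum_je^{i\nu_jz'}v_j\Bigr)dz'
 \longrightarrow\E\,\Phi\Bigl(\sum_j\zeta_jv_j\Bigr)\qquad(Y\to\infty).
\]
By equicontinuity and homogeneity, the error is at most $o(1)\sum_j|v_j|^2$,
uniformly in $v_j\in\C^K$. Letting $L\to\infty$ and then $Y\to\infty$, we obtain
\begin{equation}\label{eq:weyl}
 \int\Phi(U)\,dx=\E\iint\Phi\Bigl(\sum_j\zeta_jA_j\Bigr)dz\,dy+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: overlap of the beams.}
Scalar factors of modulus one in $A_j$ do not affect the right side of
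\eqref{eq:weyl}. On $\supp A_j$ we have $z\sim L$, and
$|e^{iz\Delta_y/2k_j}G_{b_j}|=G_{b_j'}$ with
\[
 b_j'=\Bigl(b_j^2+\frac{z^2}{k_j^2b_j^2}\Bigr)^{1/2}
 =zL^{-\beta}\Bigl(\frac{\nu_j}{\nu_j+\theta}+o(1)\Bigr).
\]
This width is much larger than the displacement $L^{1/2}|y_j|$. Therefore
\[
 \|G_{b_j'}(\cdot-L^{1/2}y_j)-G_{zL^{-\beta}}\|_{L^2_y}\le C_d\,\tau/k_-+o(1).
\]
Discard the scalar phases, and replace $A_j$ by
$(2T)^{-1/2}c_j(\nu_j+\theta)G_{zL^{-\beta}}(y)$. Since the $\zeta_j$ are
orthonormal, this changes $\sum_j\zeta_jA_j$ in mean square by at most
\[
 C_d(\tau/k_-)\bigl(\|F\|_2^2+1\bigr)^{1/2}+o(1).
\]
By \eqref{eq:cont}, it changes \eqref{eq:weyl} by at most $e(\tau)+o(1)$, with
$e$ as in the statement. After the replacement, the common Gaussian factors out
of $\Phi$, and its square has integral one in $y$. What remains is the first
integral in \eqref{eq:clt}.
\end{proof}

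\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose $k_\pm$ and $F\in\DD$ with $\err(V_0,F)$ small. By unitarity, $\Gr F$ is
close to $\Gr f$. As $\tau\to0$, the Riemann sums $\tau\Sigma_F^\tau(\theta)$
converge uniformly to $\Gr F$. Since $\GG_\Phi$ is homogeneous of degree one,
\[
 \int_0^\tau\GG_\Phi(\Sigma_F^\tau)\,d\theta\longrightarrow\GG_\Phi(\Gr F).
\]
Fix $\tau$ so that the error here is small, and so that $e(\tau)$ is small for
the norm bound $\|F\|_2+1$. Apply Lemma~\ref{lem:sort} to get a potential $W_1$
and a $\tau$-sorted $F^\sharp$. We have
$\|\Sigma^\tau_{F^\sharp}-\Sigma^\tau_F\|_{L^1(0,\tau)}
\le\|\Sigma_{F^\sharp}-\Sigma_F\|_{L^1}$, which is small. Finally apply
Lemma~\ref{lem:mix} to $V_0+W_1$ and $F^\sharp$ to get $W_2$. By
\eqref{eq:cont}, the potential $W=W_1+W_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\mathcal X$ be $\VV$ or $\VV_+$. The potentials $V_0\in C_c^\infty$ for which
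$0$ is not an eigenvalue of $H_{V_0}$ are dense in $\mathcal X$. Indeed, if
$H_{\lambda V_0}\varphi=H_{\lambda'V_0}\varphi'=0$ with $\lambda\ne\lambda'$, then
$\nabla\varphi\perp\nabla\varphi'$, so only countably many multiples of $V_0$ are
excluded. By Sobolev's inequality, $V\mapsto H_V$ is continuous in the norm
resolvent sense. Hence $V\mapsto e^{-itH_V}$ is strongly continuous, and
$V\mapsto P_V$ is strongly continuous at every $V_0$ as above.

Let $(\varphi_i)$ be an orthonormal basis of $L^2(\R^d)$, and put
$f_V^K=(P_V\varphi_1,\dots,P_V\varphi_K)$. For each $K$, choose statistics
$\Phi_{K,l}$, $l\ge1$, which are dense for uniform convergence on the unit sphere
of $\C^K$. Let $\mathcal U_m$ be the interior of the set of $V\in\mathcal X$ for
which there is $t\in\mathcal T$, $t>m$, with
\[
 \Bigl|\int\Phi_{K,l}(e^{-itH_V}f_V^K)\,dx-\GG_{\Phi_{K,l}}(\Gr f_V^K)\Bigr|
 +\|e^{-itH_V}f_V^K\|_{L^2(|x|\le m)}<\frac1m\qquad(K,l\le m).
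\]
We claim that $\mathcal U_m$ is dense. Let $V_0$ be as above. For $V$ near $V_0$,
replacing $f_V^K$ by $f_{V_0}^K$ changes the left side by less than $1/2m$,
uniformly in $t$. After this replacement, Proposition~\ref{prop:main} makes the
left side less than $1/2m$ for some admissible $t$ and some $V=V_0+W\in\mathcal X$
arbitrarily close to $V_0$. This inequality persists near $V_0+W$, which proves
the claim.

For $V\in\bigcap_m\mathcal U_m$, let $t_m$ be the corresponding times. The
conclusion of the theorem holds for $f_V^K$ and all statistics, by density.
Composing $\Phi$ with linear maps extends it to tuples of finite linear
combinations of the $P_V\varphi_i$. Unitarity and \eqref{eq:cont} extend it to
all tuples in $\Ran P_V$.
\end{proof}

\section{Recovery: Proofs of Theorem \ref{thm:stable} and Corollary
\ref{cor:unique}}\label{sec:recovery}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
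Take $V$ and $t_m$ from Theorem~\ref{thm:gauss}. Write $a=\|f\|_2$, $b=\|g\|_2$
and $|\langle f,g\rangle|=abc$ with $0\le c\le1$. Use the statistic
$(|z_1|-|z_2|)^2$. The square of the limit in \eqref{eq:pure} is
$\E(a|Z|-b|Z'|)^2$, where $Z,Z'$ are standard complex Gaussians with correlation
$c$. Let $h_l$ be the component of $z\mapsto|z|$ of degree $l$ in the Hermite
expansion on $\C=\R^2$. Then $\|h_0\|^2=\pi/4$ and $\sum_l\|h_l\|^2=1$. Mehler's
formula gives
\[
 \E|Z||Z'|=\sum_lc^l\|h_l\|^2\le\frac\pi4+\Bigl(1-\frac\pi4\Bigr)c .
\]
Therefore
\[
 \E(a|Z|-b|Z'|)^2\ge\frac\pi4(a-b)^2+\Bigl(1-\frac\pi4\Bigr)(a^2+b^2-2abc).
\]
The last bracket equals $\min_\zeta\|f-\zeta g\|_2^2$, and \eqref{eq:pure}
follows.

Next let $\gamma=\sum_i\lambda_i|f_i\rangle\langle f_i|$ with orthonormal $f_i$.
Use the statistics $|\sum_{i\le K}\lambda_i|z_i|^2|$. Truncation causes an error
of at most $\sum_{i>K}|\lambda_i|$, uniformly in time. So the limit in
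\eqref{eq:mixed} equals $\E|\sum_i\lambda_i|Z_i|^2|$, with independent standard
$Z_i$. If $Z_i'$ are independent copies, then
$|Z_i|^2-|Z_i'|^2=2\operatorname{Re}X_i\overline{Y_i}$, where
$X_i,Y_i=(Z_i\pm Z_i')/\sqrt2$ are again independent and standard. Conditioning
on the $Y_i$, and using Minkowski's inequality and $\E|Y_i|=\sqrt\pi/2$, we get
\[
 2\,\E\Bigl|\sum_i\lambda_i|Z_i|^2\Bigr|
 \ge\E\Bigl|\sum_i2\lambda_i\operatorname{Re}X_i\overline{Y_i}\Bigr|
 =\frac2{\sqrt\pi}\,\E\Bigl(\sum_i\lambda_i^2|Y_i|^2\Bigr)^{1/2}
 \ge\Bigl(\sum_i\lambda_i^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

For the bound states we use the nonresonance condition employed on finite graphs
in~\cite{JM}.

\begin{lemma}\label{lem:nonres}
For generic $V\in\VV$, the negative eigenvalues $E_j$ of $H_V$ are simple, and
the differences $E_j-E_l$, $j\ne l$, are pairwise distinct.
\end{lemma}

\begin{proof}
The same condition for the finitely many eigenvalues in $(-\infty,-1/m]$ is open.
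It suffices to reach it from any $V\in C_c^\infty$ by finitely many small
perturbations in $C_c^\infty$.

If $\phi,\phi'$ are real orthonormal eigenfunctions with the same eigenvalue,
then $\phi\phi'$ and $\phi^2-\phi'^2$ do not both vanish identically. So some
perturbation is not scalar on the eigenspace, and it splits the eigenvalue to
first order. We may thus assume that the eigenvalues are simple, with real
normalized eigenfunctions $\phi_j$. The derivative of $\sum_jn_jE_j$ in the
direction $W$ is $\int W\sum_jn_j\phi_j^2$. Every nontrivial linear relation can
therefore be destroyed, provided the $\phi_j^2$ are linearly independent. They
are, because
\[
 \int_\Sph\phi_j(r\omega)^2\,d\omega=e^{-2|E_j|^{1/2}r+o(r)}\qquad(r\to\infty).
\]
The upper bound follows from $\phi_j=-(-\Delta-E_j)^{-1}V\phi_j$. For the lower
bound, by unique continuation some spherical harmonic component of $\phi_j$ is
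nonzero outside a ball containing $\supp V$. There it is a multiple of
$r^{1-d/2}K_\nu(|E_j|^{1/2}r)$, with $K_\nu$ a modified Bessel function.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Let $V$ satisfy Theorem~\ref{thm:gauss} and Lemma~\ref{lem:nonres}, and write
$H=H_V$. Since $p>d/2$, the operator $e^{-sH}$ maps $L^2$ boundedly into the
bounded continuous functions for $s>0$~\cite{S82}, and no eigenfunction vanishes
on a nonempty open set~\cite{ABG,JK}. Write $u=u_b+u_c$ with $u_c=P_Vu$, and
likewise for $v$. The orbits of $u_b$ and $v_b$ are precompact in $L^2$.

\medskip\noindent\emph{Step 1: nonnegative energies.}
From $|u|=|v|$ we get
\[
 \bigl(|u_c|-|v_c|\bigr)^2\le(|u_b|+|v_b|)(|u_c|+|v_c|).
\]
At the times $t_m$, the integral of the right side tends to zero, by
precompactness and the local decay in Theorem~\ref{thm:gauss}. By
\eqref{eq:pure}, after multiplying $v$ by a constant phase we have $v_c=u_c$.
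Hence
\begin{equation}\label{eq:cross}
 |u_b|^2-|v_b|^2+2\operatorname{Re}\bigl((u_b-v_b)\overline{u_c}\bigr)=0 .
\end{equation}

\medskip\noindent\emph{Step 2: negative energies.}
Local decay also shows that $\Ran P_V$ contains no eigenvector. By Wiener's
theorem and precompactness, for bounded $\varphi$ the function
$|\int\varphi\,(u_b-v_b)\overline{u_c}\,dx|$ has mean value zero in time. Expand
$u_b(0)=\sum_ja_j\phi_j$ and $v_b(0)=\sum_jb_j\phi_j$ in real normalized
eigenfunctions. Taking mean values of \eqref{eq:cross} against $e^{it(E_j-E_l)}$
and against $1$ gives
\[
 (a_j\overline{a_l}-b_j\overline{b_l})\phi_j\phi_l=0\quad(j\ne l),\qquad
 \sum_j(|a_j|^2-|b_j|^2)\phi_j^2=0 .
\]
Thus the matrix $aa^*-bb^*$ is diagonal, has trace zero, and has rank at most
two. If it were nonzero, we would have $\phi_j^2=\phi_l^2$ for some $j\ne l$. Then
$\phi_j=\pm\phi_l\ne0$ on an open set, which forces $E_j=E_l$, a contradiction.
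So $v_b=\zeta u_b$ for some $\zeta\in\T$.

\medskip\noindent\emph{Step 3: the relative phase.}
We are done if $\zeta=1$ or $u_b=0$. Otherwise we show that $u_c=0$. Both
$u_b(t)=e^{-itH}u_b(0)$ and $\tilde u_c(t)=e^{itH}\overline{u_c(0)}$ extend to
bounded holomorphic $L^2$-valued functions on $\operatorname{Im}t>0$, and $u_b$
tends to zero as $t\to i\infty$. By \eqref{eq:cross}, for real bounded $\varphi$
the function $(1-\zeta)\int\varphi\,u_b\tilde u_c\,dx$ has zero real part on
$\R$. It is therefore constant, and the constant is zero. So $u_b\tilde u_c=0$ for
$\operatorname{Im}t>0$.

In this half-plane both factors are continuous in $x$ and holomorphic in $t$.
Choose $j$ with $a_j\ne0$. If $\phi_j(x)\ne0$, then $u_b(\cdot,x)\not\equiv0$, as
one sees by taking its mean value against $e^{itE_j}$ on a horizontal line. Hence
$\tilde u_c(\cdot,x)\equiv0$ for a dense set of $x$, and $u_c=0$.
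\end{proof}

\section{Failure of stability for $p<d$: Proof of Theorem
\ref{thm:failure}}\label{sec:failure}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let $V_a=V(\cdot+a)$ and $H^a=H_{V_a}$. We prove that, for every $f\in L^2$,
\begin{equation}\label{eq:far}
 \sup_{t\in\R}\|e^{-itH^a}f-e^{it\Delta}f\|_2\longrightarrow0\qquad(|a|\to\infty).
\end{equation}
The theorem then follows by normalizing the pair \eqref{eq:vortex}
of~\cite{PRT} and translating it by a large vector $a$.

By conjugation and density, we may assume that $t\ge0$ and that
$F=i^{-d/2}\widehat f$ lies in $C_c^\infty(\R^d\setminus\{0\})$. Since $V_a\to0$
strongly as an operator on $L^2$, \eqref{eq:duhamel} gives \eqref{eq:far} on
bounded time intervals. For large times, $e^{it\Delta}f-M_tF\to0$ and
$\|(i\partial_t+\Delta)M_tF\|_2=O(t^{-2})$. By Duhamel's formula and dyadic
summation, it is enough to find $\delta>0$ such that
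\begin{equation}\label{eq:dyadic}
 \Bigl\|\int_Ie^{itH^a}V_aM_tF\,dt\Bigr\|_2\lesssim T^{-\delta}
\end{equation}
for all intervals $I\subset[T,2T]$, uniformly in $T\ge1$ and $a$.

If $d\ge3$, we may assume $2\le p<d$, because $V$ is bounded. H\"older's
inequality gives $\|V_aM_tF\|_2\lesssim t^{-d/p}\|V\|_p$, and \eqref{eq:dyadic}
follows.

Let $d=2$, so that $p<2$. Split $V_a=V'+V''$, where
$V'=V_a\1_{|V_a|\le T^{-1/4}}$. Then
\[
 \|V'\|_2\lesssim T^{-(2-p)/8},\qquad \|V''\|_1\lesssim T^{1/4}.
\]
As $\|M_tF\|_\infty\lesssim1/t$, the contribution of $V'$ to \eqref{eq:dyadic} is
$O(\|V'\|_2)$. For $V''$, put
\[
 m_x(E)=\int_Ie^{-itE}\,\overline{M_tF(x)}\,dt .
\]
This vanishes unless $|x|\sim T$. In that case the phase $tE+|x|^2/4t$ has second
derivative of size $1/T$, and the amplitude has supremum and total variation
$O(1/T)$. Van der Corput's lemma gives $|m_x(E)|\lesssim T^{-1/2}$. For large
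$|E|$, the first derivative test gives $|m_x(E)|\lesssim(T|E|)^{-1}$. Since
$H^2(\R^2)\subset L^\infty$ and $V$ is bounded,
\[
 \|m_x(H^a)g\|_\infty\lesssim\sup_E\,(1+|E|)|m_x(E)|\;\|g\|_2
 \lesssim T^{-1/2}\|g\|_2 .
\]
Consequently, for $g\in H^2$,
\[
 \Bigl|\Bigl\langle\int_Ie^{itH^a}V''M_tF\,dt,\,g\Bigr\rangle\Bigr|
 \le\int|V''(x)|\,\bigl|(m_x(H^a)g)(x)\bigr|\,dx\lesssim T^{-1/4}\|g\|_2 .
\]
This proves \eqref{eq:dyadic}.
\end{proof}

\section{Comments on the hypotheses}\label{sec:comments}

\subsection{Genericity}
Some potentials must be excluded. If $V$ is radial, the data
$h(|x|)(x_2\pm ix_1)$ evolve into $h_t(|x|)(x_2\pm ix_1)$ with a common radial
factor. Uniqueness therefore fails for every radial potential.

\subsection{The set of times}
In Theorem~\ref{thm:stable}, the set $\mathcal T$ must be unbounded. Let
$V\in\VV$ and $f\ne0$. On bounded time intervals, the evolution of $f(\cdot-a)$
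approaches its free evolution as $|a|\to\infty$. The moduli of the solutions with
data $f\pm f(\cdot-a)$ then become indistinguishable, while the distance between
the data modulo $\T$ tends to $2\|f\|_2$.

\subsection{The constant}
The following averaging argument gives the lower bound of~\cite{XXX} in our
setting. Fix a two-dimensional subspace of $L^2$, and let $(f,g)$ be a uniformly
random orthonormal basis of it. For a random orthonormal basis $(e,e')$ of
$\C^2$, one has $\E|\langle z,e\rangle\langle z,e'\rangle|=\pi|z|^2/8$. Hence every
unitary operator $U$ on $L^2$ satisfies
\[
 \E\,\bigl\||Uf|-|Ug|\bigr\|_2^2=2-\frac\pi2
 =\Bigl(1-\frac\pi4\Bigr)\min_\zeta\|f-\zeta g\|_2^2 .
\]
By Fatou's lemma, \eqref{eq:pure} cannot hold with a smaller constant for any
sequence of unitary operators.

\subsection{What remains open}
Theorems~\ref{thm:stable} and~\ref{thm:failure} do not decide stability at
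$p=d$. Theorem~\ref{thm:failure} rules out stability for $p<d$, but not
uniqueness. Our method relies on a potential which is present at arbitrarily
large distances, and on late observations. It does not show that all $L^2$
solutions are determined for a generic compactly supported potential, or from a
bounded time interval.

\end{document}
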